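\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\bf The number of ramified coverings of the sphere by the torus,
for every finite reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill$\Box$\medskip}
\def\sA{{\sf A}}\def\sB{{\sf B}}\def\sC{{\sf C}}\def\sN{{\sf N}}\def\sM{{\sf M}}
\def\cO{{\cal O}}\def\cH{{\cal H}}\def\cV{{\cal V}}\def\cE{{\cal E}}
\def\symgp{{\mathfrak S}}
\def\ep{\varepsilon}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
A closed formula is given for the number of genus one reflection factorizations
of an arbitrary element of a finite real or complex reflection group. It is a sum
over bases and circuits of roots projected to the fixed space of the element.
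Its only other ingredients are two numbers for each generalized cycle, and these
are explicit for parabolic Coxeter elements. For the symmetric group it reduces to the formula
of Goulden, Jackson and Vakil for coverings of the sphere by the torus.
The proof is case-free.
\end{abstract}

\section{Introduction}
Let $W$ be a finite reflection group acting on a real or complex inner product space $V$,
with no nonzero fixed vector. Put $\nu=2$ in the real case and $\nu=1$ in the complex case.
For each reflection $t$ choose a {\em root} $\beta_t$, normal to its hyperplane, with $|\beta_t|^2=2$.
Let $o_t$ be the order of the pointwise stabilizer of that hyperplane.

Fix $w\in W$. Let $X$ be its fixed space, $m=\dim X$ and $l=\dim V-m$.
A factorization $w=t_1\cdots t_r$ into reflections is {\em spanning} if the roots of its factors span $V$.
We shall see that then
$$r=l+2m+\nu g$$
for an integer $g\ge0$, called the {\em genus}. Let $\Phi_g(w)$ be the number of spanning
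factorizations of genus $g$, divided by $r!$.
For a Weyl group, $g$ is the dimension of the Prym variety of the associated covering of the sphere.
For $W=\symgp_n$, spanning means transitive, and $g$ is the genus of the $n$-sheeted covering.
Goulden and Jackson~\cite{GJ} and Vakil~\cite{V} proved the conjecture of~\cite{GJV} that, for a permutation
of cycle type $\alpha=(\alpha_1,\ldots,\alpha_k)$,
\begin{equation}\label{eGJ}
\Phi_1(w)=\frac1{24}\prod_{i=1}^k\frac{\alpha_i^{\alpha_i}}{(\alpha_i-1)!}
\Big(n^k-n^{k-1}-\sum_{i=2}^k(i-2)!\,e_i(\alpha)\,n^{k-i}\Big),
\end{equation}
where $e_i$ is an elementary symmetric function. Our aim is to extend~(\ref{eGJ}) to every $W$ and every $w$.

By Steinberg's theorem the pointwise stabilizer of $X$ is a reflection group. Write it as
$W_1\times\cdots\times W_q$, with $W_i$ irreducible on $V_i$, so that $X^\perp=V_1\oplus\cdots\oplus V_q$ and
$w=w_1\cdots w_q$. The $w_i$ play the part of the cycles of $w$. Computing $\Phi_g(w_i)$ in $W_i$, put
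$$A_0=\prod_{j}\Phi_0(w_j),\qquad A_i=\Phi_1(w_i)\prod_{j\ne i}\Phi_0(w_j).$$

For a list $\Gamma$ of reflections, let $\Delta(\Gamma)$ be the Gram determinant of the orthogonal projections of
their roots to $X$, with $\Delta(\emptyset)=1$. A {\em basis} is a set $\Gamma$ of $m$ reflections with $\Delta(\Gamma)\neq0$.
Let $\tau_i(t)$ be the squared length of the projection of $\beta_t$ to $V_i$, divided by $\dim V_i$, and let
$$E_{i,j}=\sum_{\text{bases }\Gamma}\ \sum_{J\subseteq\Gamma,\ |J|=j}
\frac{\Delta(\Gamma\setminus J)}{\Delta(\Gamma)^2}\prod_{t\in J}\tau_i(t).$$
An ordered list $S$ of $m+1$ reflections, with repetition allowed, is {\em unicyclic} if its projected roots are nonzero
and span $X$. They then satisfy exactly one linear relation, up to scale. The positions that occur in this relation form
the {\em circuit} $Z(S)$, of size $\kappa(S)\ge2$.

\begin{theorem}\label{T1}
If $V$ is real, then
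\begin{align*}
\Phi_1(w)={}&\sum_{i=1}^qA_i\,(E_{i,0}+2E_{i,1}+2E_{i,2})\\
&+\frac{A_0}{(m+1)!}\sum_{S\text{ unicyclic}}\frac1{\kappa(S)(\kappa(S)+1)}
\sum_{\substack{a,b\in Z(S)\\ a\ne b}}\frac{\Delta(S\setminus\{a,b\})}{\Delta(S\setminus a)\,\Delta(S\setminus b)}.
\end{align*}
If $V$ is complex, then
$$\Phi_1(w)=\sum_{i=1}^qA_i\,(E_{i,0}+E_{i,1})
+\frac{2A_0}3\sum_{\text{bases }\Gamma}\ \sum_{t\in\Gamma}(o_t-2)\frac{\Delta(\Gamma\setminus t)}{\Delta(\Gamma)^2}.$$
\end{theorem}

Suppose that $w$ is a parabolic Coxeter element, as every permutation is. Let $W_i$ have rank $n_i$,
$R_i$ reflections, $R_i^*$ hyperplanes and Coxeter number $h_i$. Chapuy and Stump~\cite{CS} showed that the factorizations of $w_i$ have
exponential generating series $(e^{xR_i/n_i}-e^{-xR_i^*/n_i})^{n_i}/|W_i|$. Hence
\begin{equation}\label{eCS}
A_0=\prod_i\frac{h_i^{n_i}}{|W_i|},\qquad
\frac{A_i}{A_0}=\frac{n_ih_i^2}{24}\ \text{(real)},\qquad
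\frac{A_i}{A_0}=\frac{R_i-R_i^*}2\ \text{(complex)},
\end{equation}
and Theorem~\ref{T1} is completely explicit. For other elements we do not evaluate the $A_i$ in closed form.
They involve no transitivity condition, since every factorization of $w_i$ spans $V_i$,
so they are given directly by the Frobenius character formula. We make no claim for $g\ge2$.

Earlier work has extended~(\ref{eGJ}) in two directions. For the symmetric group, the formula of Ekedahl, Lando, Shapiro and
Vainshtein~\cite{ELSV} expresses the numbers in every genus as Hodge integrals. For reflection groups,
Polak and Ross~\cite{PR} and Douvropoulos, Lewis and Morales~\cite{DLM1} reduced the infinite families to the symmetric group.
Coxeter elements and regular elements are treated in~\cite{CS,Do}. The closest result to ours is the genus {\em zero} formula
of Douvropoulos, Lewis and Morales~\cite{DLM3} for parabolic quasi-Coxeter elements, proved there case by case.
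The Gram determinants come from that paper, in the same way that the unicyclic lists descend from the unicyclic graphs of~\cite{V}.

The proof attaches to each covering a number that generalizes logarithmic capacity, and shows that in genus one it satisfies
the homogeneous complex Monge--Amp\`ere equation. This number is a height pairing. The use of the curvature of such pairings to obtain
relations on moduli spaces follows Hain~\cite{Ha}. Their boundary behaviour was studied by Holmes and de Jong~\cite{HJ}, and the
appearance of point masses by Burgos Gil, Kramer and K\"uhn~\cite{BKK}. We prove the properties of the pairing that we need.

\section{The capacity of a covering}\label{Scap}
Let $\cO$ be the set of spanning factorizations of $w$ of length $r$. The action of the braid group on $\cO$ defines an unramified
covering $\cH$, of degree $|\cO|$, of the space of points $z\in\mathbb C^r$ with distinct coordinates. A point of $\cH$ gives a flat bundle $\cV$ on
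$\mathbb C\setminus\{z_1,\ldots,z_r\}$, with fibre $V$ at a base point near $\infty$. For any standard system of loops, its monodromies form an element of $\cO$.

Let $G$ be the monodromy group, and $\Sigma$ the compact Galois covering of the sphere with group $G$.
Since $V^G=0$, the Euler characteristic formula for $\cV$ gives
\begin{equation}\label{eRH}
\dim_{\mathbb R}\big(H_1(\Sigma,\mathbb R)\otimes_{\mathbb R} V\big)^G=\frac2\nu(r+l-2\dim V)=2g.
\end{equation}
The complex structure of the Jacobian preserves this space, so $g$ is a nonnegative integer.

We write $(\cdot,\cdot)$ for the inner product, linear in the first argument, and $\langle\cdot,\cdot\rangle$ for its real part.
Fix $v\in X$, which extends to a parallel section of $\cV$ near $\infty$. There is a unique harmonic section $u$ of $\cV$ that is bounded near the $z_j$ and satisfies
$$u(\zeta)=v\log|\zeta|+c+o(1)\qquad(\zeta\to\infty)$$
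for some $c\in X$. Indeed, $u$ is an equivariant harmonic function on $\Sigma$ with prescribed logarithmic poles. The sum of the residues and
the additive constant both lie in $V^G=0$. Put
$$h=-\langle v,c\rangle .$$
Multiplying $z$ by a scalar $a$ adds $|v|^2\log|a|$ to $h$.

\begin{lemma}\label{Lpsh}
The function $h$ is smooth and plurisubharmonic on $\cH$, and its Levi form has rank at most $g$.
\end{lemma}
\proof At a point $P\in\Sigma$ over $\infty$, with local coordinate $\zeta_P=\zeta^{-1/k}$, write $u=D_P\log|\zeta_P|+c_P+o(1)$. Then
$\sum_P\langle D_P,c_P\rangle=|G|h$.

Locally on $\cH$, choose a symplectic basis of cycles. Let $\omega$ be the vector of normalized holomorphic differentials and $\Omega$ the period matrix,
and put $Z=\sum_PD_P\otimes\int^P\omega$. Let $\eta$ be the differential of the third kind with residues $D_P$ and zero $a$-periods.
Its $b$-periods are $2\pi iZ$, so
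$$du=\re\big(\eta-2\pi i\,\omega^{T}(\im\Omega)^{-1}\im Z\big).$$
Since $\eta$, $Z$ and $\Omega$ vary holomorphically,
$$|G|h=\re(\text{a holomorphic function})+2\pi\,(\im Z)^{T}(\im\Omega)^{-1}\im Z,$$
where the last term is summed over real orthonormal coordinates of $V$.

Write $Z=x+\Omega y$ with $x,y$ real. Differentiation shows that the Levi form of the last term is $\pi\,\xi^*(\im\Omega)^{-1}\xi$, where
$\xi=dZ-d\Omega\,y=dx+\Omega\,dy$. Thus $\xi$ is complex linear, and it is the derivative of the element $(x,y)$ of $H_1(\Sigma,\mathbb R)\otimes V$.
A change of the paths of integration changes $(x,y)$ by a constant. Therefore $\xi$ takes $G$-invariant values, and~(\ref{eRH}) bounds its rank by $g$.
\qed

Now let $z$ remain bounded while some of its coordinates collide. We need only the following patterns of {\em clusters} $I$:
a single pair $12$, a single triple $123$, two pairs $12$ and $34$, and a pair $12$ inside a triple $123$.
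The loops are chosen so that the points of a cluster are consecutive. Let $w_I$ be the product of the factors in $I$, and $F_I$ the span of their roots.

Surround each cluster by a round annulus. Its inner radius is a fixed multiple of the diameter of the cluster, and its outer radius is a fixed fraction of the distance to the other points.
Let $L_I$ be the logarithm of the ratio of these radii. The annuli cut a fixed large disc $|\zeta|<R$ into {\em pieces}.

A {\em flow} assigns to each annulus a parallel section $\lambda_I\in V^{w_I}$, and to the circle $|\zeta|=R$ the vector $v$, subject to one condition for each piece.
The condition is that the vector on its outer boundary, minus the sum of those on its inner boundaries, is orthogonal to all parallel sections over the piece. Let
$$Q=\min_{\text{flows}}\sum_IL_I|\lambda_I|^2 .$$
For a single cluster, $Q=\ep_IL_I$, where $\ep_I$ is the least value of $|\lambda|^2$ subject to
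\begin{equation}\label{eeps}
\lambda\in F_I\cap V^{w_I},\qquad v-\lambda\in(V^{w_I})^\perp+\operatorname{span}(\beta_{t_j}:j\notin I).
\end{equation}
Note that $F_{12}=(V^{w_{12}})^\perp$, and hence $\ep_{12}=0$, unless $t_2=t_1^{-1}$.

Call a factorization {\em critical} if $t_2=t_1^{-1}$, $t_4=t_3^{-1}$, and the roots of $t_5,\ldots,t_r$ span a hyperplane $H$ containing neither $\beta_{t_1}$ nor $\beta_{t_3}$.
In that case let $e$ be a unit normal to $H$, and put
$$Y=\frac{2|(v,e)|^2}{|(\beta_{t_1},e)|^2},\qquad Y'=\frac{2|(v,e)|^2}{|(\beta_{t_3},e)|^2}.$$

\begin{lemma}\label{Lasy}
In each pattern $h=-Q+O(1)$, locally uniformly. Moreover $Q=\sum_I\ep_IL_I$, except for a critical factorization in the pattern of two pairs. In that case $\ep_{12}=\ep_{34}=0$ and
$$Q=\min_{0\le\theta\le1}\big(\theta^2YL_{12}+(1-\theta)^2Y'L_{34}\big).$$
\end{lemma}
\proof We first find $Q$. If a pair is not of the form $(t,t^{-1})$, its annulus carries no flow, and the conditions on the other annulus are~(\ref{eeps}).

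Suppose that all pairs have this form. In the nested pattern, $\lambda_{123}$ is the projection of $\lambda_{12}$ to $\beta_{t_3}^\perp$. Either $\lambda_{12}=0$ is allowed,
or $\lambda_{12}$ is uniquely determined. For two pairs, the condition is that $v-\lambda_{12}-\lambda_{34}$ lies in the span of the remaining roots.
If this span has codimension $0$, the zero flow is optimal. If it has codimension $2$, the flow is unique. If it is a hyperplane containing one of $\beta_{t_1},\beta_{t_3}$,
the corresponding flow may be taken to be zero and the other is determined. In the remaining, critical, case the component of $v$ along $e$ is shared in proportions $\theta$ and $1-\theta$.
This gives the stated values, and shows that there is a minimizing flow $\lambda^*$ bounded independently of the $L_I$.

On an annulus, let $\bar u$ be the mean over a concentric circle of the component of $u$ in $V^{w_I}$. It is an affine function of the logarithm of the radius. By Green's formula its slopes
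$\lambda_I$ form a flow. Let $E=|v|^2\log R-h$, which is $\langle v,\bar u\rangle$ on $|\zeta|=R$. Let $E'$ be the total energy $\frac1{2\pi}\int|\nabla u|^2$ of the pieces.

By Green's formula, $E$ is the energy of $u$ inside the disc plus the energy of $u-v\log|\zeta|$ outside it. Therefore
\begin{equation}\label{elow}
E\ \ge\ \sum_IL_I|\lambda_I|^2+E'\ \ge\ Q .
\end{equation}
On the other hand, telescoping gives $E=\sum_IL_I\langle\lambda_I^*,\lambda_I\rangle+\sum_P\delta_P$. Here, for a piece $P$, $\delta_P$ is the value of $\langle\lambda^*,\bar u\rangle$ on
its outer boundary minus its values on the inner boundaries. As a functional of $u$, $\delta_P$ vanishes on parallel sections over $P$, because $\lambda^*$ is a flow.

After rescaling, the pieces with their branch points are uniformly bi-Lipschitz equivalent to fixed ones. The Poincar\'e and trace inequalities, applied on their coverings,
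therefore give $\delta_P=O(\sqrt{E'})$. Hence
$$2E\le Q+\sum_IL_I|\lambda_I|^2+E'+O(1)\le Q+E+O(1).$$
With~(\ref{elow}), this gives $E=Q+O(1)$.
\qed

\section{Two relations from the collision of branch points}\label{Srel}
A {\em flat} will mean a subspace $F\supseteq X^\perp$ that is spanned by roots. Let $W_F$ be the group generated by the reflections with roots in $F$.
The {\em components} of $F$ are the subspaces on which the irreducible factors of $W_F$ act. Write $\Phi_g(F)$ for $\Phi_g(w)$ computed in $W_F$, and $m(F)=\dim(F\cap X)$.

Write $H<F$ if $H$ is a flat of codimension one in $F$. In that case let $e_H$ be a unit normal to $H$ in $F$, and $x^H$ the projection of $x$ to $H$.
In the following sums $t$ runs over the reflections with $\beta_t\in F\setminus H$, and $d_t=|(\beta_t,e_H)|$. Put
$$a(F,H)=\sum_t\frac1{d_t^2},\qquad
\rho(F,H)=\begin{cases}\frac16\,a(F,H)^2&\text{(real)},\\[2pt] \frac23\sum_t(o_t-2)/d_t^4&\text{(complex)}.\end{cases}$$
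The group $W_H$ permutes these reflections and preserves $d_t$. The components $K$ of $H$ are nontrivial, absolutely irreducible and pairwise non-isomorphic representations of $W_H$.
Hence there are numbers $b(F,H,K)$ such that, for $x\in H$,
\begin{equation}\label{eschur}
\sum_t\frac{\beta_t^H}{(\beta_t,e_H)\,d_t^2}=0,\qquad
\sum_t\frac{|(x,\beta_t)|^2}{d_t^4}=\sum_Kb(F,H,K)\,|x^K|^2 .
\end{equation}

Define two quadratic (or Hermitian) forms, on $F\cap X$ and on $F$ respectively, by
\begin{align*}
T_F(x)&=|x|^2\Phi_1(F)-\sum_{H<F}a(F,H)|(x,e_H)|^2\Phi_1(H),\\
S_F(x)&=\frac1{2(r-1)!}\sum|(x,\beta_{t_1})|^2-|x|^2\Phi_1(F)-\sum_{H<F}a(F,H)|(x,e_H)|^2\Phi_1(H).
\end{align*}
The first sum in $S_F$ is over the genus one factorizations $(t_1,\ldots,t_r)$ of $w$ that span $F$.

\begin{proposition}\label{Prel}
For $v\in F\cap X$,
\begin{equation}\label{eg0}
|v|^2\Phi_0(F)=\sum_{H<F}a(F,H)\,|(v,e_H)|^2\,\Phi_0(H),
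\end{equation}
and
\begin{align}
|v|^2T_F(v)={}&\sum_{H<F}a(F,H)\,|(v,e_H)|^2\,T_H(v^H)\nonumber\\
&+\sum_{H<F}|(v,e_H)|^4\Big(\sum_t\frac{S_H(\beta_t^H)}{d_t^4}+\rho(F,H)\Phi_0(H)\Big).\label{eg1}
\end{align}
\end{proposition}
\proof We may take $F=V$ and $v\ne0$. If $\ep_{12}\ne0$, then $(t_1,t_2)=(t,t^{-1})$ and the other factors span some $H<V$ with $\beta_t\notin H$. They form a factorization of the same genus, and
$\ep_{12}=2|(v,e_H)|^2/d_t^2$. So
\begin{equation}\label{eone}
\frac1{r!}\binom r2\sum_{\cO}\ep_{12}=\sum_{H<V}a(V,H)|(v,e_H)|^2\Phi_g(H).
\end{equation}

Let $g=0$. Restrict $h$ to a generic affine line in $\mathbb C^r$, and sum it over the sheets of $\cH$. By Lemmas~\ref{Lpsh} and~\ref{Lasy}, the sum is harmonic apart from
$\binom r2$ logarithmic poles, each with coefficient $\sum_\cO\ep_{12}$. At infinity it grows logarithmically with coefficient $|\cO||v|^2$. Therefore
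\begin{equation}\label{ezero}
\sum_\cO\Big(|v|^2-\binom r2\ep_{12}\Big)=0,
\end{equation}
and~(\ref{eg0}) follows from~(\ref{eone}).

\medskip
Now let $g=1$, so that $r\ge3$. Take a generic affine plane in $\mathbb C^r$, and complete it to a projective plane by a line $D_\infty$.
The lines $z_i=z_j$ meet in double and triple points, none on $D_\infty$. Blow up the triple points. This gives a normal crossing divisor with components
$D_\infty$, $D_{ij}$ and $D_{ijk}$. Its nonzero intersection numbers are
$$D_\infty^2=D_\infty D_{ij}=D_{ij}D_{ijk}=D_{ij}D_{i'j'}=1,\qquad D_{ij}^2=3-r,\qquad D_{ijk}^2=-1,$$
where the pairs $ij$ and $i'j'$ are disjoint.

The covering $\cH$ extends to a finite map $\varpi$ from a normal projective surface. If $q_I$ is a local equation of $D_I$, then $L_I=-\log|q_I|+O(1)$.
Let $\cE$ be the real divisor that is locally $\sum_I\ep_I\varpi^*D_I$. It is well defined, since by Lemma~\ref{Lasy} the $\ep_I$ are the orders of growth of $h$. Put
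$$\Theta=|v|^2\varpi^*D_\infty-\cE .$$
The functions $h-\sum_I\ep_I\log|q_I|$ are locally bounded above, so they extend plurisubharmonically. Near $D_\infty$ the same holds after rescaling $z$.
They are the local potentials of a closed positive current $J$ in the class $\Theta$. By Lemma~\ref{Lasy}, they are locally bounded away from the finitely many points given by critical factorizations.

We use the following facts on a smooth projective surface, with $dd^c\log|q|$ normalized to be the divisor of $q$.
\begin{itemize}
\item If the potentials of a closed positive current $J$ are locally bounded off a finite set, then $J\wedge J$ is a positive measure. Its total mass is the self-intersection of the class of $J$.
Its mass at a point is the same for two plurisubharmonic potentials with bounded difference~\cite{De}.
\item Off that finite set, $J\wedge J$ puts no mass on curves~\cite{BT}.
\item For a potential $\max_{(y,y')\in P}(y\log|q|+y'\log|q'|)$, where $P$ is convex with bounded complement in the positive quadrant, the mass at the origin is twice the area of that complement~\cite{Ra}.
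\end{itemize}
Our surface may have quotient singularities over the crossings. By Kawamata's covering lemma~\cite{Ka} it has a smooth finite cover, and we apply these facts there and divide by the degree.

By Lemma~\ref{Lpsh}, $J\wedge J=0$ away from the divisor. So $\Theta^2$ is the sum of the masses at the critical points. The curve $(\theta^2Y,(1-\theta)^2Y')$ cuts off area $YY'/6$, so each critical sheet contributes $YY'/3$.
For a critical factorization, $(t_5,\ldots,t_r)$ has genus $1-2/\nu$. Hence these occur only in the real case, where this genus is zero.
There are $r!/(8(r-4)!)$ double points, and therefore
\begin{equation}\label{emass}
\frac{\Theta^2}{r!}=\frac16\sum_{H<V}a(V,H)^2\,(v,e_H)^4\,\Phi_0(H)\quad\text{(real)},\qquad \Theta^2=0\quad\text{(complex)}.
\end{equation}

We next compute $\Theta^2$ from the intersection numbers, sheet by sheet. This gives $\Theta^2=U_1-U_2-U_3$, where
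\begin{align*}
U_1&=\sum_\cO|v|^2\Big(|v|^2-\binom r2\ep_{12}\Big),\\
U_2&=\binom r2\sum_\cO\ep_{12}\Big(|v|^2+(r-3)\ep_{12}-(r-2)\ep_{123}-\binom{r-2}2\ep_{34}\Big),\\
U_3&=\binom r3\sum_\cO\ep_{123}\,(\ep_{123}-3\ep_{12}).
\end{align*}
By~(\ref{eone}), $U_1/r!=|v|^2T_V(v)$.

For $U_2$, take $t$ and $H$ as at the start of the proof. Put $c=(v,e_H)/(\beta_t,e_H)$ and $\mu=|c|^2$, so that $v-c\beta_t\in H$. From~(\ref{eeps}),
$$\ep_{12}=2\mu,\qquad \ep_{123}=\mu\big(2-\tfrac12|(\beta_t,\beta_{t_3})|^2\big),\qquad |v|^2=|v^H|^2+\mu\big(2-|\beta_t^H|^2\big).$$
Also $\ep_{34}=0$ unless $t_4=t_3^{-1}$ and $t_5,\ldots,t_r$ span some $H'<H$. In that case, with $e'$ a unit normal to $H'$ in $H$,
$$\ep_{34}=2\,|(v-c\beta_t,e')|^2\big/|(\beta_{t_3},e')|^2 .$$
When this is multiplied by $\mu$ and summed over $t$, the cross terms vanish by the first identity in~(\ref{eschur}). So the bracket in $U_2$ may be replaced by
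$$|v^H|^2-\mu|\beta_t^H|^2+\frac{r-2}2\,\mu|(\beta_t,\beta_{t_3})|^2-(r-2)(r-3)\frac{|(v,e')|^2+\mu|(\beta_t,e')|^2}{|(\beta_{t_3},e')|^2},$$
where the last term is present only in the case just described. Summing over $t_3,\ldots,t_r$ gives
$$\frac{U_2}{r!}=\sum_{H<V}\sum_t\mu\big(T_H(v^H)+\mu S_H(\beta_t^H)\big),\qquad \mu=\frac{|(v,e_H)|^2}{d_t^2}.$$

For $U_3$, suppose that $\ep_{123}\ne0$. Then $\dim F_{123}$ exceeds the codimension of $V^{w_{123}}$. Since $(t_1,t_2,t_3)$ has nonnegative genus in $F_{123}$, these two numbers are $(2,1)$ or $(1,0)$.

In the first case, fix $w_{123}$, $F_{123}$ and $t_4,\ldots,t_r$. Then~(\ref{eeps}) determines a unique $\lambda$, and $\ep_{123}=|\lambda|^2$. The number $\ep_{12}$ is equal to the one computed
for the genus zero factorization $(t_1,t_2,t_3)$ in $F_{123}$, with $\lambda$ in place of $v$. So these terms sum to zero, by~(\ref{ezero}) with $r=3$.

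In the second case $t_1,t_2,t_3$ have a common hyperplane and product $1$, so $V$ is complex. Given $t_1=t$, there are $o_t-2$ such triples. The other factors form a genus zero factorization spanning some $H<V$.
Here $\ep_{12}=0$ and $\ep_{123}=2|(v,e_H)|^2/d_t^2$.

Combining both cases with~(\ref{emass}), we have, over either field,
$$\frac{\Theta^2+U_3}{r!}=\sum_{H<V}|(v,e_H)|^4\rho(V,H)\Phi_0(H).$$
Equation~(\ref{eg1}) is now the identity $U_1=U_2+U_3+\Theta^2$.
\qed

Taking the trace of~(\ref{eg0}) gives
\begin{equation}\label{eg0tr}
m(F)\Phi_0(F)=\sum_{H<F}a(F,H)\Phi_0(H).
\end{equation}
A Gram determinant is a product of successive squared distances. By induction, therefore, $\Phi_0(F)=A_0\sum_\Gamma1/\Delta(\Gamma)$, summed over the bases $\Gamma$ of $F$, that is, the bases for the group $W_F$.
This is the form of the genus zero formula in~\cite{DLM3}.

\section{The recurrence equation}\label{Srec}
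We work with functions $f(F,K)$ of a flat $F$ and a component $K$ of $F$. Define operators by
$$(\sA f)(F,K)=\sum a(F,H)f(H,K'),\qquad (\sB f)(F,K)=\sum b(F,H,K')f(H,K'),$$
where both sums are over $H<F$ and the components $K'$ of $H$ contained in $K$. Let ${\sf m}$ denote multiplication by $m(F)$, and put
$$\sN={\sf m}-\sA,\qquad \sC=1+\sB .$$
The operator $\sB$ is nilpotent, so $\sC$ is invertible.

A factorization spanning $F$ is a shuffle of factorizations spanning its components, and genera add. Write $\Phi_g(K)$ for the number attached to the factor of $w$ in the component $K$.
Then $\Phi_1(F)=\sum_K\phi(F,K)$, where
$$\phi(F,K)=\Phi_1(K)\prod_{K'\ne K}\Phi_0(K').$$
Let
$$\gamma(F,K)=\sum_{H<F,\ e_H\in K}\rho(F,H)\Phi_0(H).$$
Both functions are {\em multiplicative}: the value at $(F,K)$ is the value for $K$ alone, times $\prod_{K'\ne K}\Phi_0(K')$. The operator $\sB$ preserves this property, and by~(\ref{eg0tr}) so does $\sN$.
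Identities between such functions therefore need to be checked only when $F=K$ is irreducible.

\begin{lemma}\label{Lrec}
$\big(\sN-(\nu+1)\sB\big)(\sN+\nu)\,\phi=(\nu+1)\gamma.$
\end{lemma}
\proof The trace of $T_H$ is $\sum_K(\sN\phi)(H,K)$.

Next consider the trace of $S_H$ on a component $K$. In the first two terms of $S_H$, a factorization contributes the number of its factors in $K$, minus $\dim K$, divided by the factorial of its length.
This difference is $\dim(K\cap X)+\nu$ if the part in $K$ has genus one, and $\dim(K\cap X)$ otherwise.
In the latter case the contribution cancels against the third term, by~(\ref{eg0tr}). So the trace is $((\sN+\nu)\phi)(H,K)$. By~(\ref{eschur}), it follows that for irreducible $F$
$$\sum_{H<F}\sum_t\frac{S_H(\beta_t^H)}{d_t^4}=\big(\sB(\sN+\nu)\phi\big)(F,F).$$

Now average~(\ref{eg1}) over a standard real or complex Gaussian vector $v\in F\cap X$. The mean of $|v|^2T_F(v)$ is $m(F)+\nu$ times the trace of $T_F$.
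The mean of $|(v,e_H)|^4$ is $\nu+1$, and $(v,e_H)$ is independent of $v^H$. Hence
$$({\sf m}+\nu)\sN\phi=\sA\sN\phi+(\nu+1)\sB(\sN+\nu)\phi+(\nu+1)\gamma,$$
which rearranges to the result.
\qed

The operator in Lemma~\ref{Lrec} is triangular, with diagonal entries $m(F)(m(F)+\nu)$. So $\phi$ is the unique solution with the initial values $\phi(X^\perp,V_i)=A_i$.
The next result, which concerns only flats of codimension two, allows us to find it.

\begin{lemma}\label{Lcom}
We have $\sN\sC=\sC(\sN+\sB)$. Moreover, $\sN\gamma=(1+5\sB)\gamma$ in the real case, and $\sN\gamma=(1+\sB)\gamma$ in the complex case.
\end{lemma}
\proof Fix flats $F'\subset F$ with $F'$ of codimension two in $F$. Let $\Pi$ be the plane orthogonal to $F'$ in $F$. The flats $H$ between $F'$ and $F$ correspond to the lines in $\Pi$ spanned by projections of roots.
For reflections $t,t'$ of $W_F$ whose roots have independent projections $x,x'$ to $\Pi$, let $\delta$ be the Gram determinant of $x,x'$. Then
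\begin{equation}\label{epyth}
\frac{|x'|^2}{\delta^2}=\frac1{|x|^2\delta}+\frac{|(x,x')|^2}{|x|^2\delta^2}.
\end{equation}

Let $K''$ be a component of $F'$, and let $\tau(t)$ be the squared length of the projection of $\beta_t$ to $K''$, divided by $\dim K''$.
By~(\ref{eschur}), if $K'$ is the component of $H$ containing $K''$, then $b(F,H,K')=\sum_t\tau(t)/d_t^4$. If $\tau(t)\neq0$ and $H$ corresponds to $x$, then $x\in K'$, and so $b(F,H,K')$ can also be
evaluated from~(\ref{eschur}) at $x/|x|$.

Multiply~(\ref{epyth}) by $\tau(t)$ and sum over $t,t'$. The three terms become the coefficients of $f(F',K'')$ in $\sB\sA f$, $\sA\sB f$ and $\sB^2f$. Thus $\sB\sA=\sA\sB+\sB^2$.
Since also ${\sf m}\sB=\sB({\sf m}+1)$, the first assertion follows.

For the others, take $F$ irreducible. Apply~(\ref{eg0tr}) to $H$ in $({\sf m}-1)\gamma$, and compare coefficients of $\Phi_0(F')$. We must show that
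\begin{equation}\label{eflip}
\sum_H\rho(F,H)\,a(H,F')=\sum_H\rho(H,F')\big(a(F,H)+\sigma\,b(F,H,K_H)\big),
\end{equation}
where $K_H$ is the component of $H$ containing $H\cap\Pi$, and $\sigma=5$ (real) or $\sigma=1$ (complex). In the complex case this is~(\ref{epyth}), multiplied by $\frac23(o_t-2)$ and summed.

In the real case, let the lines have angles $\theta_i$ and flats $H_i$. Put $\mu_i=a(H_i,F')$, $c_{ij}=\cot(\theta_j-\theta_i)$ and $s_{ij}=1+c_{ij}^2$. Then
$$a(F,H_i)=\sum_{j\ne i}\mu_js_{ij},\qquad b(F,H_i,K_{H_i})=\sum_{j\ne i}\mu_js_{ij}c_{ij}^2,\qquad \sum_{j\ne i}\mu_js_{ij}c_{ij}=0,$$
the last by the first identity in~(\ref{eschur}). So six times the left side of~(\ref{eflip}) equals
$$\sum_i\sum_{j,k\ne i}\mu_i\mu_j\mu_k\big(s_{ij}s_{ik}+2c_{ij}c_{ik}(s_{ij}+s_{ik})\big).$$
The terms with $j=k$ give $\sum\mu_i\mu_j^2s_{ij}(1+5c_{ij}^2)$, which is six times the right side.

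For three distinct lines put $y_1=c_{ij}$, $y_2=c_{jk}$ and $y_3=c_{ki}$, so that $e_2(y)=1$. Their total contribution is a multiple of
$$\sum_{a<b}(1+y_a^2)(1+y_b^2)-2\sum_{a<b}y_ay_b(2+y_a^2+y_b^2).$$
Each of these two terms equals $4+2\sum_ay_a^2-2e_1(y)e_3(y)$, so the contribution is zero.
\qed

\section{The proof of Theorem~\ref{T1}}\label{Sproof}
\proof By Lemma~\ref{Lcom}, if $\sN f=(\epsilon+\sigma\sB)f$ for scalars $\epsilon$ and $\sigma$, then
\begin{equation}\label{eshift}
\sN\sC^jf=\big(\epsilon+(\sigma+j)\sB\big)\sC^jf\qquad\text{for every integer }j.
\end{equation}

We first solve the homogeneous equation. Let
$$f_0(F,K)=\sum_{i:\ V_i\subseteq K}A_i\sum_\Gamma\frac1{\Delta(\Gamma)},$$
where $\Gamma$ runs over the bases of $F$. Removing one element from a basis shows that $\sN f_0=0$. By~(\ref{eshift}),
$$(\sN+\nu)\sC^\nu f_0=\nu\sC^{\nu+1}f_0,\qquad\big(\sN-(\nu+1)\sB\big)\sC^{\nu+1}f_0=0.$$
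Thus $\sC^\nu f_0$ solves the homogeneous equation and has the required initial values.

Next we find a particular solution that vanishes at $F=X^\perp$. In the complex case, Lemma~\ref{Lcom} and~(\ref{eshift}) give $(\sN+1)\gamma=\gamma+\sC\gamma$ and
$(\sN-2\sB)(\gamma+\sC\gamma)=2\gamma$. In the real case they give $(\sN+2)\sC^{-2}\gamma=3\sC^{-1}\gamma$ and $(\sN-3\sB)\sC^{-1}\gamma=\gamma$.
By Lemma~\ref{Lrec} and uniqueness,
\begin{equation}\label{esol}
\phi=\sC^2f_0+\sC^{-2}\gamma\quad\text{(real)},\qquad \phi=\sC f_0+\gamma\quad\text{(complex)}.
\end{equation}
It remains to evaluate these at $F=V$ and sum over $K$.

If $V_i\subseteq K'$, then $b(F,H,K')=\sum_t\tau_i(t)/d_t^4$ by~(\ref{eschur}). Apply $\sB$ a total of $j$ times, adjoining the elements of a set $J$ in any order to complete a basis $\Gamma$.
The product of the $d_t^2$ is $\Delta(\Gamma)/\Delta(\Gamma\setminus J)$, so
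$$\sum_K(\sB^jf_0)(V,K)=j!\sum_iA_iE_{i,j}.$$
This gives the first term of each formula. In the complex case, inserting the formula for $\Phi_0(H)$ into $\gamma$ gives the second term.

In the real case the same substitution gives $6\gamma=\sum_{\kappa\ge2}u_\kappa$, where
$$u_\kappa(F,K)=\frac{A_0}{(m(F)+1)!}\sum_S\ \sum_{\substack{a,b\in Z(S)\\a\ne b}}\frac{\Delta(S\setminus\{a,b\})}{\Delta(S\setminus a)\Delta(S\setminus b)}.$$
Here $S$ runs over the unicyclic lists for $W_F$ whose circuit has size $\kappa$ and lies in $K$.

Mark one of the $m(F)+1-\kappa$ positions of $S$ outside the circuit, with entry $t$. The other entries form a unicyclic list $S'$ for a flat $H<F$.
Adjoining $t$ to $S'$ multiplies each factor of the denominator by $d_t^2$. It multiplies the numerator by $d_t^2+(\beta_t,x)^2$, where $x$ is a unit vector in $H\cap X$ orthogonal to the roots of $S'\setminus\{a,b\}$.
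This vector lies in the component $K'$ of $H$ that contains the circuit. By~(\ref{eschur}), summing over $t$ therefore gives the factor $a(F,H)+b(F,H,K')$.
Hence $({\sf m}+1-\kappa)u_\kappa=(\sA+\sB)u_\kappa$, that is,
$$\sM u_\kappa=\kappa u_\kappa,\qquad\text{where }\ \sM=\sN+1-\sB .$$

From~(\ref{eshift}) we have $\sM\sC^{-2}\gamma=2\sC^{-1}\gamma$ and $(\sM+1)\sC^{-1}\gamma=3\gamma$. So $\sM(\sM+1)\sC^{-2}\gamma=\sum_\kappa u_\kappa$.
The operator $\sM(\sM+1)$ is triangular with nonzero diagonal, and therefore
$$\sC^{-2}\gamma=\sum_\kappa\frac{u_\kappa}{\kappa(\kappa+1)}.$$
This is the second term of the real formula, and the proof is complete.
\qed

\section{The symmetric group and two other examples}\label{Sex}
We show that the case $W=\symgp_n$ gives~(\ref{eGJ}). Identify a multiplicative function with its series $\sum f(w)\,p_\alpha x^n/n!$, summed over all $n$ and all permutations $w\in\symgp_n$, where $\alpha$ is the cycle type of $w$.
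Let $F_g$ be the series for $\Phi_g$, and $D=x\,\partial/\partial x$. As in~\cite{GJ}, define $s$ and $\psi_i$ by
$$\psi_i=\sum_{j\ge1}\frac{j^{j+i}}{j!}\,p_js^j,\qquad s=xe^{\psi_0}.$$
Then $D\psi_i=\psi_{i+1}/(1-\psi_1)$, and Hurwitz's genus zero formula is $D^2F_0=\psi_0$.

A flat $H<V$ splits the cycles of $w$ into two sets, covering $i$ and $j$ points. There are $ij$ transpositions outside $H$, each with $d_t^2=n/(ij)$.
Thus $a=i^2j^2/n$, and $b=i^2j^3/n^2$ for the component with $i$ points. Consequently
$$D^2\sC f=(1+D^3F_0)\,D^2f=\frac{D^2f}{1-\psi_1},\qquad D^2\gamma=\frac{(D^4F_0)^2}{12}=\frac{\psi_2^2}{12(1-\psi_1)^6}.$$
By~(\ref{eCS}), $f_0=\frac1{24}\sum_jj^2(j-1)\,p_j\,\partial F_0/\partial p_j$, so $D^2f_0=(\psi_3-\psi_2)/(24(1-\psi_1))$. Now~(\ref{esol}) reads
$$24D^2F_1=\frac{\psi_3-\psi_2}{(1-\psi_1)^3}+\frac{2\psi_2^2}{(1-\psi_1)^4}=D^2\Big(\log\frac1{1-\psi_1}-\psi_0\Big).$$
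By Lagrange inversion~\cite[Theorem~4.2]{GJ}, this is equivalent to~(\ref{eGJ}).

\medskip
Next let $w$ be an $n$-cycle of $\symgp_n$, regarded as an element of the Weyl group of type $D_n$, with $n\ge3$. Here $m=1$. There are $\binom n2$ roots outside $X^\perp$, each with $\Delta=4/n$ and $\tau_1=(2-4/n)/(n-1)$.
Theorem~\ref{T1} gives
$$\Phi_1(w)=\frac{n^{n-2}}{(n-1)!}\cdot\frac{n^4(n-1)(5n-7)}{384}.$$
This can be confirmed independently. Each genus {\em two} factorization of $w$ in $\symgp_n$ has $16$ signed lifts with product $w$, of which $15$ are spanning, and the genus two number is given by~\cite{CS}.

\medskip
Finally, let $W$ be the complex group $G_4$. It has four hyperplanes, each with $o_t=3$, and roots on distinct lines have Gram determinant $8/3$.
For $w=1$ the theorem gives $\Phi_1=9$, that is, $1080$ spanning factorizations of length five. For a reflection it gives $\Phi_1=45/8$, that is, $135$ of length four.
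The Frobenius formula gives $1120$ and $140$ factorizations in all. Of these, $40$ and $5$ respectively have roots spanning only a line, in agreement with the theorem.

\begin{thebibliography}{99}

\bibitem{BT}{\sc E.Bedford and B.A.Taylor},
{\em A new capacity for plurisubharmonic functions},
Acta Math., {\bf149} (1982), 1--40.

\bibitem{BKK}{\sc J.I.Burgos Gil, J.Kramer and U.K\"uhn},
{\em The singularities of the invariant metric on the Jacobi line bundle},
in ``Recent Advances in Hodge Theory,'' Cambridge University Press, 2016.

\bibitem{CS}{\sc G.Chapuy and C.Stump},
{\em Counting factorizations of Coxeter elements into products of reflections},
J. London Math. Soc., {\bf90} (2014), 919--939.

\bibitem{De}{\sc J.-P.Demailly},
{\em Monge--Amp\`ere operators, Lelong numbers and intersection theory},
in ``Complex Analysis and Geometry,'' Plenum, New York, 1993, 115--193.

\bibitem{Do}{\sc T.Douvropoulos},
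{\em On enumerating factorizations in reflection groups}, arXiv:1811.06566.

\bibitem{DLM1}{\sc T.Douvropoulos, J.B.Lewis and A.H.Morales},
{\em Hurwitz numbers for reflection groups I: Generatingfunctionology}, arXiv:2112.03427.

\bibitem{DLM3}{\sc T.Douvropoulos, J.B.Lewis and A.H.Morales},
{\em Hurwitz numbers for reflection groups III: Uniform formulas}, arXiv:2308.04751.

\bibitem{ELSV}{\sc T.Ekedahl, S.Lando, M.Shapiro and A.Vainshtein},
{\em Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math., {\bf146} (2001), 297--327.

\bibitem{GJ}{\sc I.P.Goulden and D.M.Jackson},
{\em A proof of a conjecture for the number of ramified coverings of the sphere by the torus},
arXiv:math/9902009.

\bibitem{GJV}{\sc I.P.Goulden, D.M.Jackson and A.Vainshtein},
{\em The number of ramified coverings of the sphere by the torus and surfaces of higher genera},
arXiv:math/9902125.

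\bibitem{Ha}{\sc R.Hain},
{\em Normal functions and the geometry of moduli spaces of curves},
in ``Handbook of Moduli, Vol.~I,'' International Press, 2013, 527--578.

\bibitem{HJ}{\sc D.Holmes and R.de Jong},
{\em Asymptotics of the N\'eron height pairing},
Math. Res. Lett., {\bf22} (2015), 1337--1371.

\bibitem{Ka}{\sc Y.Kawamata},
{\em Characterization of abelian varieties},
Compositio Math., {\bf43} (1981), 253--276.

\bibitem{PR}{\sc E.Polak and D.Ross},
{\em Polynomiality of factorizations in reflection groups}, arXiv:2004.13213.

\bibitem{Ra}{\sc A.Rashkovskii},
{\em Newton numbers and residual measures of plurisubharmonic functions},
Ann. Polon. Math., {\bf75} (2000), 213--231.

\bibitem{V}{\sc R.Vakil},
{\em Recursions, formulas, and graph-theoretic interpretations of ramified coverings of the sphere by surfaces of genus 0 and 1},
arXiv:math/9812105.

\end{thebibliography}
\end{document}
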